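# The NSI-induced internal resonance in a multi-angle gas of supernova neutrinos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-standard interactions (NSI) can produce an internal resonance that exchanges the $\nu_e$ and $\nu_\tau$ fluxes of a supernova before bipolar oscillations begin. Our knowledge of this exchange in a neutrino background rests mainly on single-angle calculations. We derive it from the multi-angle, multi-energy equations, for lepton-number distributions without an angular crossing. (i) In a dense gas, with three flavors, any NSI matrix and no space-time symmetry, all modes obey one Schrödinger equation along the flow lines of the lepton-number current. (ii) The survival probability is then $e^{-\gamma/f}$, where $\gamma$ is the usual Landau–Zener exponent and $f$ is the flux factor of the net lepton number. This lies below the result for independent trajectories. (iii) In the stationary two-flavor bulb model the adiabatic exchange is complete at every ratio of neutrino to matter density, even when the gas crosses a continuum of matter–neutrino resonances. All three results come with error bounds.

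## I. Introduction

Many models of neutrino mass predict new four-fermion interactions with matter. In the deleptonized layers of a supernova (SN) these can cancel the standard potential. The resulting internal resonance, or $I$-resonance, converts neutrinos and antineutrinos of all energies at the same place [1,2].

Esteban-Pretel, Tomàs and Valle [3] added the neutrino background to this picture. For $\varepsilon_{\tau\tau}\gtrsim10^{-2}$ they found that the $I$-resonance exchanges the fluxes entering the bipolar region. Bipolar conversion then occurs for the normal hierarchy, and the spectral swap moves to low energies. Their calculations were single-angle, apart from a two-flavor, single-energy check at high matter density.

Stapleford et al. [4] surveyed a larger NSI parameter space, also with a single angle. They found matter–neutrino resonances (MNR), and a negligible effect of the self-interaction on the adiabaticity of the $I$-resonance. Chatelain and Volpe [5] identified the $I$-resonance in a dense gas as a synchronized MSW effect [6]. They assumed that all directions share one flavor history and noted that a multi-angle treatment was needed. Multi-angle studies of the MNR show that this assumption can fail [7].

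Here we remove it. We prove that the exchange takes place in a multi-angle gas, and we compute its efficiency when the resonance is not adiabatic.

Several ingredients are known. The cancellation of the self-interaction in the lepton current, and the role of that current's streamlines, appear in Ref. [8]. Fast instabilities require an angular crossing [9]. Our first estimate is of the modulated-energy type [10]. Our last borrows from linear gapless adiabatic theory and Kato smoothing [11]. The nonlinear adiabatic theorems of Ref. [12] assume a spectral gap, which is absent here.

Section II gives the equations of motion and Sec. III two general estimates. In Sec. IV we classify the regimes and state the results, which are derived in Sec. V. Section VI discusses their consequences and limits, and Sec. VII summarizes.

## II. Equations of motion

We consider collisionless mean-field transport through matter at rest, with equal initial $\nu_\mu$ and $\nu_\tau$ distributions, and likewise for antineutrinos. Each density matrix is then a multiple of the identity, which drops out, plus a multiple of a rank-one projector $\Pi$.

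Label the modes by $v=(1,\mathbf v)$ and $\omega=\pm1/2E$, with the lower sign for antineutrinos. Let $G(x,v)\,p(x,v,\omega)$ be $\sqrt2G_{\rm F}$ times the density of electron flavor in excess over one heavy flavor, counted negatively for antineutrinos. We normalize $\int p\,d\omega=1$. Free streaming gives $v\cdot\partial G=v\cdot\partial p=0$, and

$$
i\,v\cdot\partial\,\Pi=[\,V+\omega M^2+\mathcal K\bar\Pi,\ \Pi\,],\tag{1}
$$

$$
\bar X=\int d\omega\,pX,\qquad(\mathcal KX)_v=\int dv'\,G(v')\,(v\cdot v')\,X_{v'} .
$$

Here $M^2$ is the squared-mass matrix and $v\cdot v'=1-\mathbf v\cdot\mathbf v'$. For a mode emitted with $\Pi=|e\rangle\langle e|$, the entry $\Pi_{ee}$ is the survival probability.

We assume **no angular crossing**, $G\ge0$. The case $G\le0$ follows by complex conjugation. The spectrum $p$ may change sign any number of times, provided $\int|p|\,d\omega$ and $|\omega|$ are bounded. Background quantities and their angular moments are smooth functions of position, with bounded derivatives.

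The lepton current and its velocity are

$$
J^\mu=\int dv\,G\,v^\mu,\qquad \mathbf w=\mathbf J/J^0 .
$$

We exclude a single beam, so that $|\mathbf w|$ stays away from 1. We also need the operator $L=v\cdot J-\mathcal K$. It is non-negative, because

$$
\int dv\,G\,\phi L\phi=\tfrac12\iint dv\,dv'\,GG'\,(v\cdot v')(\phi_v-\phi_{v'})^2 .\tag{2}
$$

The matter term $V$ may be any Hermitian matrix. In the example of Ref. [3],

$$
V=\lambda\,[\,{\rm diag}(Y_e,0,0)+(2-Y_e)\,\varepsilon\,],
$$

with only $\varepsilon_{\tau\tau}$ and $\varepsilon_{e\tau}$ nonzero. The resonance lies at $Y_e=2\varepsilon_{\tau\tau}/(1+\varepsilon_{\tau\tau})$. Its sweep rate and Landau–Zener exponent are

$$
\beta=\frac{d(V_{ee}-V_{\tau\tau})}{dr},\qquad
\gamma=\frac{2\pi|V_{e\tau}|^2}{\beta}=\frac{8\pi\lambda|\varepsilon_{e\tau}|^2}{(1+\varepsilon_{\tau\tau})^3\,dY_e/dr}.\tag{3}
$$

## III. Non-standard interactions in a multi-angle background

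Take a family of surfaces $\xi(x)={\rm const}$ with $v\cdot\partial\xi\ge v_0>0$ for all populated directions. The choice $\xi=t$ allows backward-moving neutrinos, while $\xi=r$ or $z$ suits an outflow. The surfaces are closed, or the fields are periodic along them with arbitrary periods.

Let $\langle\cdot\rangle$ be the normalized average with the lepton-flux weight $G\,v^\mu d\Sigma_\mu\,dv$. With $|\cdot|$ the Hilbert–Schmidt norm, define

$$
\|D\|^2=\Big\langle|\bar D|^2+\int d\omega\,|p|\,|D-\bar D|^2\Big\rangle .
$$

This is equivalent to the mean square $\langle\int d\omega\,|p||D|^2\rangle$. Below, $C$ and $c$ denote positive constants that may change from line to line.

The first estimate compares an exact solution with an approximate one.

**Lemma 1.** Let $Q(x)$ and $\Phi(x,v,\omega)$ be Hermitian, with residual

$$
\mathcal R=v\cdot\partial(Q+\Phi)+i[V+\omega M^2+\mathcal K(Q+\bar\Phi),\,Q+\Phi].
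$$

For every solution of Eq. (1), the difference $D=\Pi-Q-\Phi$ obeys

$$
\frac{d\|D\|}{d\xi}\le C\big(\sup|\omega M^2|+\sup J^0|\Phi|\big)\|D\|+C\sup|\mathcal R| .\tag{4}
$$

The constant depends only on $v_0$ and $\sup\int|p|\,d\omega$.

*Proof.* Subtraction gives

$$
v\cdot\partial D=-i[V+\mathcal K\bar\Pi,D]-i[\mathcal K\bar D,Q]+S,
$$

$$
S=-i[\omega M^2,D]-i[\mathcal K\bar D,\Phi]-\mathcal R .
$$

The first commutator is a rotation common to all energies, so it preserves $|\bar D|$ and $|D-\bar D|$. The second does not depend on $\omega$ and drops out of $D-\bar D$. Its contribution to $\partial_\mu\int G v^\mu|\bar D|^2$ is proportional to

$$
\iint GG'\,(v\cdot v')\,{\rm Tr}\big(Q\,[\bar D_v,\bar D_{v'}]\big)=0,
$$

by antisymmetry. Only $S$ remains. Since $|\mathcal K\bar D|\le2\int G|\bar D|$, the divergence theorem and the Cauchy–Schwarz inequality give Eq. (4). ∎

The second estimate supplies the correction $\Phi$.

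**Lemma 2.** If $g(v,\omega)$ is bounded and $\int dv\,G\bar g=0$, then

$$
(v\cdot J)\Phi-\mathcal K\bar\Phi=g\tag{5}
$$

has a bounded solution that scales as $1/\Lambda$ under $G\to\Lambda G$.

*Proof.* Try $\Phi=(g+v\cdot b)/(v\cdot J)$ with a four-vector $b$. Equation (5) holds if $b-Tb=a$, where

$$
a^\mu=\int\frac{G\,v^\mu\bar g}{v\cdot J},\qquad(Tb)^\mu=\int\frac{G\,v^\mu\,(v\cdot b)}{v\cdot J}.
$$

We have $J\cdot a=0$ and $J\cdot Tb=J\cdot b$, so we can work in the spacelike subspace orthogonal to $J$. There, for $b\neq0$,

$$
b\cdot(b-Tb)=b\cdot b-\int \frac{G\,(v\cdot b)^2}{v\cdot J}\le b\cdot b<0 .
$$

Hence $1-T$ is invertible. Neither $a$ nor $T$ changes when $G$ is rescaled. ∎

## IV. Classification of regimes

Three scales compete at the resonance: the self-interaction, the sweep scale $\sqrt\beta$, and $|V_{e\tau}|$.

### A. Dense gas

**Theorem 1.** Take three flavors and any Hermitian $V(x)$. Set $G=\Lambda G_1$ with $\Lambda\ge1$, keeping everything else fixed. Let $Q(x)$ be a smooth rank-one projector solving

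$$
i(\partial_t+\mathbf w\cdot\nabla)Q=[V+\omega_sM^2,Q],\qquad\omega_s=\frac1{J^0}\int dv\,G\,\bar\omega .\tag{6}
$$

On a bounded range of $\xi$, every solution of Eq. (1) satisfies

$$
\|\Pi-Q\|_\xi\le C\big(\|\Pi-Q\|_{\xi_0}+1/\Lambda\big),\tag{7}
$$

with $C$ independent of $\Lambda$ and of the solution.

Flavor is thus carried through the resonance by the net lepton current. Whenever the one-particle problem (6) is adiabatic, all directions and energies undergo the exchange. No symmetry is imposed on $\Pi$, so the bound includes azimuthal, inhomogeneous and time-dependent perturbations.

### B. Arbitrary adiabaticity

Consider the $e$–$\tau$ system in a planar layer $z_0\le z\le z_1$, with $z_0<0<z_1$. Take $V_{ee}-V_{\tau\tau}=\beta z$ with $\beta>0$, constant $V_{e\tau}$, and a position-independent $G$ supported on $v_z\ge v_0$. Masses are neglected, so $\Pi$ is taken independent of $\omega$. Define

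$$
u=\frac1{v_z},\qquad f=\frac{J^z}{J^0}=\frac1{\langle u\rangle},\qquad\Lambda=\frac{J^0}{\sqrt\beta},\qquad Z_0=\sqrt\beta\,\min(|z_0|,z_1).
$$

Let $\sigma=\|\Pi-|e\rangle\langle e|\|$ at $z_0$. Let $P$ be the flux-averaged probability of leaving in the electron-like eigenstate of $V(z_1)$.

**Theorem 2.** Fix $\gamma$ and the angular shape of $G$. For $\Lambda\ge2$, put $\alpha=\sigma+1/Z_0+(\ln\Lambda)/\Lambda$. Every solution depending only on $z$ satisfies

$$
\big|P-e^{-\gamma/f}\big|\le C\alpha .\tag{8}
$$

For solutions that also depend on $t,x,y$, the same holds with error $C/\sqrt{\ln(1/\alpha)}$ when $\alpha<1/2$. In the dilute case $\Lambda\le1$,

$$
\big|P-\langle e^{-\gamma u}\rangle\big|\le C(\sigma+1/Z_0+\Lambda^{1/2}).\tag{9}
$$

By Jensen's inequality, $e^{-\gamma/f}<\langle e^{-\gamma u}\rangle$ unless all neutrinos have the same $v_z$. A dense background therefore makes the resonance more adiabatic. A single-angle calculation cannot show this.

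### C. Arbitrary ratio of neutrino to matter density

When the self-interaction is comparable to the level splitting, there is no synchronization to rely on. Let $\Delta(r)$ be the eigenvalue of $V$ for the empty level minus that for the populated level. In the scenario of Ref. [3] the $\nu_e$ start in the lower $e$–$\tau$ level, so $\Delta>0$.

Small deviations from this level have zero frequency wherever $\Delta$ meets the spectrum of $L$. In particular, each direction has its own MNR at $\Delta=v\cdot J$. These resonances can fill a whole layer in which there is no gap.

Consider two flavors and a stationary planar or spherical solution, on a fixed interval of $r$ where $u=1/v_r$ is positive and bounded. Assume $\Delta\ne0$ and a spectrum $p(\omega)$ common to all directions. We allow either

- **(a)** finitely many rays (cones in the spherical case), or
- **(b)** an axisymmetric solution, with $G$ between two positive constants on a cone $v_0(r)\le v_r\le1$ and zero outside it.

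Case (b) includes the bulb model.

We also impose a generic transversality condition. It concerns the isolated eigenvalues of $L$ and, in case (a), the numbers $v\cdot J$. If $\Delta(r_*)$ equals one of them, its distance from them must be at least $c|r-r_*|$ nearby.

**Theorem 3.** Multiply $V$ and $G$ by a common factor $1/\eta$, keeping masses, spectra and geometry fixed. Let $d$ be the probability for a mode to be in the initially empty level, and put $\delta=\langle\int|p|\,d\;d\omega\rangle$. Then

$$
\delta(r)\le C\big(\delta(r_0)+\eta^{1/2}\big),\tag{10}
$$

with $C$ independent of $\eta$.

The ratio $G/V$, the vacuum mixing and the hierarchy are arbitrary. Since the populated level turns from $\nu_e$ into $\nu_\tau$, the exchange is complete as $\eta\to0$, for neutrinos and antineutrinos alike.

## V. Collective effects and the $I$-resonance

### A. Synchronization: proof of Theorem 1

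Let $R=v\cdot\partial Q+i[V+\omega M^2,Q]$. Equation (6) states that $\int G\bar R=0$. Because $Q$ is a projector, $R$ is off-diagonal with respect to it, so $[Q,[Q,R]]=R$.

Apply Lemma 2 with $g=i[Q,R]$. The terms of the residual that are linear in the self-interaction and in $\Phi$ sum to

$$
i[Q,(v\cdot J)\Phi-\mathcal K\bar\Phi]=-R .
$$

They cancel $R$ and leave

$$
\mathcal R=v\cdot\partial\Phi+i[V+\omega M^2+\mathcal K\bar\Phi,\Phi].\tag{11}
$$

Now $\Phi$ and $v\cdot\partial\Phi$ are $O(1/\Lambda)$, while $J^0\Phi$ and $\mathcal K\bar\Phi$ are $O(1)$. Thus $\mathcal R=O(1/\Lambda)$, and integrating Eq. (4) gives Eq. (7). ∎

### B. Survival probability: proof of Theorem 2

Use units with $\beta=1$. Represent $\Pi$ by a unit Bloch vector $\mathbf n$ and $V$ by $\mathbf B=(2|V_{e\tau}|,0,z)$. Put $\mathbf N=\langle\mathbf n\rangle$, so that $P=(1+\mathbf N\cdot\hat{\mathbf B})/2$ at $z_1$.

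The self-interaction cancels in the average, giving $\mathbf N'=\mathbf B\times\langle u\mathbf n\rangle$. Hence $(\mathbf N\cdot\hat{\mathbf B})'=\mathbf N\cdot\hat{\mathbf B}'$, and for $z\ge\ell>0$

$$
\big|\mathbf N\cdot\hat{\mathbf B}(z)-\mathbf N\cdot\hat{\mathbf B}(\ell)\big|\le C/\ell .\tag{12}
$$

We use the linear Landau–Zener solution [13]. The equation $f\mathbf m'=\mathbf B\times\mathbf m$ has unit solutions $\mathbf m_\pm$ that tend to $\hat{\mathbf z}$ as $z\to\pm\infty$. Their overlap is constant:

$$
\tfrac12(1+\mathbf m_+\cdot\mathbf m_-)=e^{-\gamma/f}.\tag{13}
$$

On the half-line $\pm z\ge0$, the standard asymptotics give $|\mathbf m_\pm\mp\hat{\mathbf B}|\le C(1+|z|)^{-3}$. The equation of motion then yields

$$
|\mathbf m_\pm'|\le C(1+|z|)^{-2},\qquad|\mathbf m_\pm''|\le C(1+|z|)^{-1}.\tag{14}
$$

*Incoming side.* Let $Z=\min(Z_0,\Lambda)$. On $[z_0,-Z]$ apply Lemma 1 with $\Phi=0$ and $Q$ the electron-like eigenprojector of $V$. The residual is $v_zQ'$, so the error at $-Z$ is at most $C(\sigma+1/Z)$.

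On $[-Z,0]$ take $Q$ to be the projector of $\mathbf m_-$. Then $R=(v_z-f)Q'$, and the correction of Sec. V A is

$$
\Phi=i\phi\,[Q,Q'],\qquad L\phi=v_z-f,\qquad\phi=O(1/\Lambda).
$$

By Eq. (14), the growth rate in Eq. (4) is integrable. The residual (11) is at most $C/[\Lambda(1+|z|)]$. Therefore

$$
\|\mathbf n-\mathbf m_-\|_{z=0}\le C\alpha .\tag{15}
$$

*Outgoing side, without symmetry.* For $z>0$ we have $|\mathbf m_-'|\le C(1+z)$ and $|\mathbf m_-''|\le C(1+z)^2$. Continuing with the same trial solution up to $z=\ell$, with $1\le\ell\le Z$, gives an error $C\alpha e^{C\ell^2}$. Equations (12) and (13) then imply

$$
|P-e^{-\gamma/f}|\le C\alpha e^{C\ell^2}+C/\ell .
$$

For small $\alpha$, choosing $\ell^2=\ln(1/\alpha)/2C$ proves the logarithmic bound.

*Outgoing side, stationary case.* Now $\mathbf n'=u(\mathbf B+\mathcal K\mathbf n)\times\mathbf n$. Define

$$
\mathbf Y=\langle(u-1/f)\,\mathbf n\rangle,\qquad W=\tfrac12\langle u\,\mathbf n\cdot L\mathbf n\rangle .
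$$

The vector $\mathbf n'$ is orthogonal to both $\mathbf n$ and $\mathbf B+\mathcal K\mathbf n$, and $\mathbf B\cdot\mathbf N'=0$. It follows that $W'=\mathbf B\cdot\mathbf Y'$.

Also, $fJ^z\mathbf Y=-\int G\,\mathbf n\,L\phi$. The Cauchy–Schwarz inequality for the form (2) gives $\Lambda|\mathbf Y|^2\le CW$. Equations (2) and (15) give $W(0)\le C\Lambda\alpha^2$.

Let $y(z)=\max_{[0,z]}|\mathbf Y|$. Integrating $W'$ by parts, we obtain

$$
\Lambda y^2\le C\Lambda\alpha^2+C(1+z)\,y,\qquad\text{so}\qquad y\le C\Big(\alpha+\frac{1+z}\Lambda\Big).
$$

Finally, $\mathbf N'=\mathbf B\times(\mathbf N/f+\mathbf Y)$ implies

$$
(\mathbf N\cdot\mathbf m_+)'=-f\,\mathbf Y\cdot\mathbf m_+' .
$$

By Eq. (14), $\mathbf N\cdot\mathbf m_+$ changes by at most $C\alpha$ on $[0,Z]$. Combining this with Eqs. (12), (13) and (15) proves Eq. (8).

*Dilute case.* Take $\ell=\min(Z_0,\Lambda^{-1/2})$. The regions $|z|>\ell$ contribute an error $C(\sigma+1/\ell)$, as above. On $[-\ell,\ell]$ the self-interaction rotates each mode by at most $C\Lambda\ell$. Each direction otherwise follows its own Landau–Zener solution, with exponent $\gamma u$. This proves Eq. (9). ∎

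### C. Passage through the gapless layer: proof of Theorem 3

Let primes denote $d/ds$ with $s=r/\eta$, and let $V$ and $G$ denote the unscaled backgrounds. Label rays by their emission angle, so that $\langle\cdot\rangle$ is independent of $r$. In this subsection $\|X\|^2=\langle|X|^2\rangle$. The operators

$$
K=u\mathcal K,\qquad h=u(\Delta-v\cdot J),\qquad A=h+K=u(\Delta-L)
$$

are self-adjoint in this norm.

In the eigenbasis of $V$ the Hamiltonian of a mode is

$$
H=u\,{\rm diag}(0,\Delta)+K\bar\Pi+\eta\,(\Gamma+u\omega M^2),
$$

where $\Gamma(r)$ comes from the rotation of the basis. Put $\psi=\Pi_{10}$ and $d=\Pi_{11}$, so that $|\psi|^2\le d$. Then

$$
i\psi'=h\psi+(1-2d)K\bar\psi+2(K\bar d)\psi+O(\eta),\qquad d'=2\,{\rm Im}(H_{10}\psi^*).\tag{16}
$$

**Step 1: a slowly varying measure of the loss.** For two energies on the same ray, put $\rho=1-{\rm Tr}\,\Pi\tilde\Pi$. The triangle inequality for angles between pure states gives $|\sqrt d-\sqrt{\tilde d}|\le\sqrt\rho$. Therefore

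$$
\bar d\ge d-\int|\tilde p|\,\big(2\sqrt{d\rho}+\rho\big)\,d\tilde\omega\ge\frac d2-C\int|\tilde p|\,\rho\,d\tilde\omega .
$$

Conversely, $\rho\le2(d+\tilde d)$. With suitable constants $C_1$ and $C_2$, the functional

$$
\mathcal F=C_1\langle\bar d\rangle+C_2\Big\langle\iint|p\tilde p|\,\rho\,d\omega\,d\tilde\omega\Big\rangle
$$

thus obeys $\delta\le\mathcal F\le C\delta$.

The self-interaction cancels in both of its terms:

$$
\langle\bar d\rangle'=2\eta\,{\rm Im}\Big\langle\int p\,(\Gamma_{10}+u\omega M^2_{10})\,\psi^*d\omega\Big\rangle,
$$

$$
\rho'=i\eta u\,(\omega-\tilde\omega)\,{\rm Tr}\big(M^2[\Pi,\tilde\Pi]\big).
$$

The off-diagonal entry of the commutator is $\psi-\tilde\psi+O(d+\tilde d)$, and its diagonal entries are $O(d+\tilde d)$. The parts linear in $\psi$ therefore involve only $\bar\psi$ and two combinations $y_j=\int c_j\psi\,d\omega$, with $\int c_j\,d\omega=0$ and $|c_j|\le C|p|$.

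Collect these into $\Psi=(\bar\psi,y_1,y_2)$. Then

$$
\frac{d\mathcal F}{dr}=\sum_k{\rm Re}\,\big[q_k(r)\langle k\Psi\rangle\big]+O(\delta).\tag{17}
$$

The $q_k$ are smooth, and each $k$ equals $1$ or $u$ in one component and zero in the others. Equation (16) gives

$$
i\Psi'=\mathbb A\Psi+2(K\bar d)\Psi-2\,\mathbf d\,K\bar\psi+O(\eta),\qquad\mathbb A=A\oplus h\oplus h,\tag{18}
$$

where $\mathbf d=(\bar d,\int c_1d\,d\omega,\int c_2d\,d\omega)$.

**Step 2: a local estimate suffices.** Suppose that $\mathcal F\le\delta_*$ on some interval, where $\delta_*$ is small and $\delta_*\ge\eta^{1/2}$. On that interval

$$
\|\Psi\|,\ \|\mathbf d\|,\ \sup|K\bar\psi|\le C\delta_*^{1/2},\qquad
\langle|\mathbf d|\rangle,\ \|\mathbf d'\|,\ \sup|K\bar d|\le C\delta_* .\tag{19}
$$

We show below that every $r_*$ has a neighborhood, independent of $\eta$, in which such an interval $I$ satisfies

$$
\Big|\int_Iq_k\langle k\Psi\rangle\,dr\Big|\le C|I|\,\delta_*+C\delta_*^{3/2}\ln(1/\delta_*).\tag{20}
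$$

Shrink the neighborhood until Eqs. (17) and (20) limit the change of $\mathcal F$ to $\delta_*/2$. Then $\max(\mathcal F,\eta^{1/2})$ can grow there by at most a factor 3, as long as it is small. Finitely many neighborhoods cover the whole range, which gives Eq. (10). If the right side of Eq. (10) is not small, the bound is trivial.

**Step 3: isolated resonances.** Consider case (a), or case (b) with $\Delta(r_*)$ outside the closed range of $v\cdot J$. Transversality bounds the $L^2$ norm of $\mathbb A^{-1}$ by $C/|r-r_*|$.

The same bound holds in the supremum norm. In case (a) the two norms are equivalent. In case (b) it follows from $X=h^{-1}(AX-KX)$. Thus $\chi=\mathbb A^{-1}k$ satisfies

$$
|\chi|\le C|r-r_*|^{-1},\qquad|\partial_r\chi|\le C|r-r_*|^{-2}.
$$

Equations (18) and (19) give

$$
\langle k\Psi\rangle=i\eta\langle\chi\,\partial_r\Psi\rangle+O\big(\delta_*^{3/2}/|r-r_*|\big).
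$$

Integration by parts on $|r-r_*|\ge\delta_*$ contributes at most $C\eta\delta_*^{-1/2}+C\delta_*^{3/2}\ln(1/\delta_*)$. The remaining interval contributes at most $C\delta_*^{3/2}$. Since $\eta\le\delta_*^2$, Eq. (20) follows.

**Step 4: a resolvent bound in the continuum.** Now take case (b) with $\Delta(r_*)$ in the closed range of $v\cdot J$. We claim that, for $r$ near $r_*$ and small complex $\Omega$ with ${\rm Im}\,\Omega=\kappa>0$,

$$
\kappa\,\|(\mathbb A-\Omega)^{-1}k\|^2={\rm Im}\,\langle k(\mathbb A-\Omega)^{-1}k\rangle\le C .\tag{21}
$$

In units where $J^r=1$, we have

$$
h=1-au,\qquad a=\langle u\rangle-\Delta,\qquad KX=u\langle uX\rangle-\langle X\rangle .
$$

Both $a$ and $\Delta$ are bounded below by positive constants near $r_*$. For the blocks $h$, Eq. (21) holds because $G$ is bounded.

For the block $A$, put $\zeta=(1-\Omega)/a$ and $m=\langle(u-\zeta)^{-1}\rangle$. Between the functions $1$ and $u$, the resolvent of $h$ has the matrix

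$$
R_0=-\frac1a\begin{pmatrix}m&1+\zeta m\\1+\zeta m&\langle u\rangle+\zeta+\zeta^2m\end{pmatrix}.
$$

With $\Sigma={\rm diag}(-1,1)$, the corresponding matrix for $A$ is

$$
R_0(1+\Sigma R_0)^{-1}=\frac{R_0-\Sigma\det R_0}{\det(1+\Sigma R_0)} .
$$

Direct expansion gives

$$
a^2\det R_0=(\langle u\rangle-\zeta)\,m-1,\qquad
a^2\det(1+\Sigma R_0)=\Omega-a\Delta-(\Delta-\zeta\Omega)\,m .
$$

Its entries are therefore bounded by $C(1+|m|)/|m+a+O(|\Omega|)|$.

The point $\zeta$ lies close to the interval of populated $u$, on which the flux density is bounded below. If ${\rm Re}\,\zeta$ is inside this interval, then $|{\rm Im}\,m|\ge c$. If it is outside, $|{\rm Re}\,m|$ grows logarithmically as $\zeta$ approaches the endpoint. In both cases $|m+a|\ge c(1+|m|)$ in a small enough neighborhood. This proves Eq. (21).

**Step 5: averaging in the continuum.** Set $\kappa=C_0\delta_*$, with $C_0\ge1$ to be fixed. Choose a partition of unity $\sum_n\theta_n^2(s)=1$, with windows of length $O(1/\kappa)$ and $|\theta_n'|\le C\kappa$.

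In one window, freeze $\mathbb A$, $K$ and $k$ at its center. They vary there by $O(\eta/\kappa)=O(\kappa)$. By Eqs. (18) and (19),

$$
i(\theta\Psi)'=\mathbb A\,\theta\Psi-2\,\mathbf d\,K\theta\bar\psi+S,\qquad\|S\|_2\le C(\kappa\delta_*)^{1/2},
$$

where $\|S\|_2^2=\int\|S\|^2ds$.

Next remove the high frequencies. Let $\Xi=\varphi*(\theta\Psi)$, where $\varphi$ is a fixed Schwartz function of unit integral. Choose its Fourier transform to be supported at frequencies small enough for Eq. (21).

Extend $\mathbf d$ by its end values outside the window. Since $\|\mathbf d'\|\le C\delta_*$, commuting the convolution past $\mathbf d$ costs at most

$$
C\delta_*\cdot\delta_*^{1/2}\kappa^{-1/2}\le C(\kappa\delta_*)^{1/2}
$$

in the norm $\|\cdot\|_2$. Define $X^2=\sum_k\int|\langle k\Xi\rangle|^2ds$, summed over $k=1,u$ in all components. The operator $K$ sees only these moments, so

$$
\|i\Xi'-\mathbb A\Xi\|_2+\kappa\|\Xi\|_2\le C(\kappa\delta_*)^{1/2}+C\delta_*^{1/2}X .
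$$

Take the Fourier transform in $s$. At each real frequency $\Omega_0$, invert $\Omega_0-i\kappa-\mathbb A$ and use Eq. (21). Plancherel's theorem gives

$$
X\le C\delta_*^{1/2}+C\,(\delta_*/\kappa)^{1/2}X .
$$

These constants do not depend on $C_0$. Taking $C_0$ large absorbs the last term, so $X\le C\delta_*^{1/2}$.

The filtered part of $\int\theta^2q_k\langle k\Psi\rangle\,ds$ is then at most $C\kappa^{-1/2}X\le C\delta_*/\kappa$. For the remainder, move $1-\varphi*$ onto the slowly varying factor $\theta q_k$. This bounds it by $C\delta_*^{1/2}\le C\delta_*/\kappa$. The error from freezing $k$ obeys the same bound.

Each window therefore contributes at most $C\delta_*$ per unit length. The incomplete windows at the ends of $I$ add at most $C\eta\delta_*^{1/2}/\kappa\le C\delta_*^{3/2}$ to the integral over $r$. This proves Eq. (20), and with it Theorem 3. ∎

## VI. Discussion

The normal-hierarchy bipolar conversion and the low-energy swap of Ref. [3] both start from the exchanged fluxes. Theorems 1 and 3 show that this starting point is correct in a multi-angle gas, in mean square over directions and energies.

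Theorem 2 determines how large $\varepsilon_{e\tau}$ must be. In a dense gas, more than half of the lepton flux is converted when $\gamma>f\ln2$, that is,

$$
|\varepsilon_{e\tau}|^2>\frac{f\ln2}{8\pi}\,\frac{(1+\varepsilon_{\tau\tau})^3}{\lambda}\,\frac{dY_e}{dr}.\tag{22}
$$

The factor $f$ belongs to the net lepton number. If the $\bar\nu_e$ are more forward-peaked than the $\nu_e$, it is smaller than the flux factor of either species.

The collective correction matters most near the neutrinosphere. For uniform emission into $0.2\le v_z\le1$ one has $f=0.6$. At $\gamma=2$, Eq. (8) gives $P\simeq0.036$, whereas Eq. (9) gives $0.063$.

For orientation, take the late-time profile of Ref. [3] with $\varepsilon_{\tau\tau}=0.05$. The resonance lies at $r\simeq44$ km, where $\lambda\simeq4.7\times10^4\ {\rm km}^{-1}$ and $f\simeq0.99$. Equation (22) then requires $|\varepsilon_{e\tau}|\gtrsim10^{-4}$. At their benchmark value $\varepsilon_{e\tau}=10^{-3}$, both $2|V_{e\tau}|$ and the self-interaction energy are about $2\times10^2\ {\rm km}^{-1}$. That benchmark is thus neither dilute nor strongly synchronized, and lies in the regime addressed by Theorem 3.

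The results have the following limits.

- They are asymptotic, and we have not evaluated the constants. In Eqs. (7) and (10) these grow with the vacuum phase accumulated across the region. The bounds therefore do not exclude the MNR conversions found numerically at finite $\eta$ [4,7], or later slow instabilities.
- Theorem 3 assumes stationarity and two flavors. We have not proved stability against time-dependent perturbations inside the gapless layer.
- Angular crossings, collisions and bulk motion of the matter are not treated. Neither is the subsequent bipolar stage, nor the non-adiabatic case with $\Lambda\sim1$.

The proofs of Theorems 1 and 3 are unchanged if $\omega M^2$ is replaced by a fixed finite sum of bounded functions of energy times smooth Hermitian matrices. This covers the energy-dependent refraction recently emphasized in Ref. [14].

## VII. Summary

We have derived the flux exchange at the NSI-induced $I$-resonance without the single-angle approximation, assuming no angular crossing. A dense gas crosses the resonance as one system moving with the lepton current, for any NSI matrix and without space-time symmetry. Its survival probability is $e^{-\gamma/f}$, which is smaller than for independent trajectories. In the stationary two-flavor problem the adiabatic exchange is complete at every ratio of neutrino to matter density, with a loss of at most order $\eta^{1/2}$.
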